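\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.25in]{geometry}
\usepackage[round]{natbib}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\roman*)}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\E}{\operatorname{E}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{asmp}{Assumption}
\newtheorem{rem}{Remark}

\title{Potential Output and Stock Market Bubbles:\\ A Short Proof of Bubble Necessity with Innovation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hirano, Kishi, and Toda show that uneven knowledge spillovers force a bubble on dividend-paying stocks, although everyone knows that the bubble will burst. We give a short, self-contained proof of their main theorem under the same hypotheses. Profit maximization and the resource constraint keep the value of the stock market between two fixed multiples of potential output, the output obtained when nobody does research. The size of the crash can therefore be read from the production function, without computing the equilibrium levels of output, wages, or stock prices. The same argument identifies exactly which parameter values produce a bubble.
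\end{abstract}

\section{Introduction}

Railways, electricity, and the Internet each arrived with a stock market boom that ended in a crash \citep{QT}. \citet*{HKT}, henceforth HKT, explain such episodes in a growth model with rational agents. For a random length of time, new knowledge raises the productivities of two factors at different rates, and afterward growth is balanced. Their main result (their Theorem 2) says that during the first phase the unique equilibrium stock price exceeds the present value of dividends and the price-dividend ratio grows exponentially. In the second phase there is no bubble.

How much of the equilibrium must one compute to reach this conclusion? A bubble requires that the dividend yield vanish quickly and that the crash become severe quickly. The dividend yield comes directly from the allocation of labor. The crash is harder to measure, because it compares price levels under two technologies, each with its own allocation of labor. HKT obtain it from the asymptotic behavior of output and the stock price in each regime, with a further case distinction according to whether innovation survives the crash.

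We show that this computation can be avoided. Let $\bar Y_t$ be the output that would result if all skilled agents worked in production. The old finance their consumption with stocks, so their stocks are worth at most $\bar Y_t$. A competitive firm cannot make a profit by producing $\bar Y_t$, so wages, and hence the savings invested in stocks, are at least a fixed fraction of $\bar Y_t$. Thus the stock market is comparable to $\bar Y_t$ in both regimes, whatever the allocation of labor, and $\bar Y_t$ is an explicit function of the stock of knowledge.

The other two parts of the proof also become shorter. In \S\ref{sec:pricing}, one chain of inequalities yields HKT's bubble criterion (their Theorem 1). In \S\ref{sec:model}, one increasing function describes the equilibrium with or without innovation. \S\ref{sec:bubble} states the bound by potential output, the main theorem, and a converse. No result of HKT is assumed.

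\paragraph{Related literature}

Rational bubbles are defined as in \citet{Tirole} and \citet{SW}. Bubbles that burst at a random date go back to \citet{Blanchard} and \citet{Weil}, and the recursion \eqref{eq:Brec} below is standard in that literature. The notion of bubble necessity is due to \citet{HT}. \citet[Proposition 7]{Montrucchio} characterizes deterministic bubbles by the summability of dividend yields. \citet{HerdegenKreher} give related summability criteria for a martingale to lose mass at a drawdown.

The closest work is HKT. The model, the statements of Theorems \ref{thm:criterion} and \ref{thm:main}, the product along the surviving history, and the estimate of the dividend yield are theirs. Remark \ref{rem:compare} lists the steps that we replace.

\citet{HK} study a different model, with perpetual youth and an elasticity of intertemporal substitution above one. They characterize bubbles through a change of probability measure. They also measure asset values relative to output and use constant returns to bound the fall in output at the crash (their equation (8)), which is the nearest precedent for our approach. In the equilibrium they construct, all potential entrepreneurs innovate, so the allocation of labor is fixed, and wealth is bounded relative to output by a parameter restriction. In HKT's model the allocation of labor moves, and our bound holds for every allocation and all parameter values. Comparing a firm's profit with that of a plan it did not choose is a textbook device; see \citet{Varian}.

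\section{Bubbles with anticipated collapse}\label{sec:pricing}

This section uses only preferences and the structure of uncertainty.

\subsection{Model}

Time is $t=0,1,\dotsc$, and there is one consumption good.

\begin{asmp}\label{asmp:states}
The only uncertainty is a Markov chain $z_t\in\{u,b\}$. State $u$ (unbalanced growth) continues with probability $\pi\in(0,1)$, and state $b$ (balanced growth) is absorbing.
\end{asmp}

Date-$t$ variables are functions of $(z_0,\dots,z_t)$. We write $x_t^z$ for the value of $x_t$ after the history $(u,\dots,u,z)$.

\begin{asmp}\label{asmp:utility}
Agents live for two periods, earn income only when young, and maximize
\begin{equation*}
(1-\beta)\log c_t^y+\frac{\beta}{1-\gamma}\log\E_t[(c_{t+1}^o)^{1-\gamma}],
\end{equation*}
where $\beta\in(0,1)$ and $\gamma\ge0$. For $\gamma=1$, the second term is $\beta\E_t[\log c_{t+1}^o]$.
\end{asmp}

Agents save in a stock with ex-dividend price $Q_t>0$, dividend $D_t>0$, and payoff $\Pi_t\coloneqq Q_t+D_t$. As in HKT, contingent claims are in zero net supply, are not held in equilibrium, and are priced by the marginal rate of substitution.

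An agent with income $w$ maximizes $(1-\beta)\log c_t^y+\beta\log(w-c_t^y)$ plus a constant, and so saves $\beta w$. Hence $c_t^y=(1-\beta)w$ and $c_{t+1}^o=\beta w\Pi_{t+1}/Q_t$, and all agents have the stochastic discount factor
\begin{equation}
m_{t\to t+1}=\frac{\beta}{1-\beta}\frac{c_t^y(c_{t+1}^o)^{-\gamma}}{\E_t[(c_{t+1}^o)^{1-\gamma}]}
=\frac{Q_t\Pi_{t+1}^{-\gamma}}{\E_t[\Pi_{t+1}^{1-\gamma}]}. \label{eq:SDF}
\end{equation}

\subsection{Characterization of bubbles}

Put $m_{t\to T}\coloneqq\prod_{s=t}^{T-1}m_{s\to s+1}$. The \emph{fundamental value} is $V_t\coloneqq\sum_{s>t}\E_t[m_{t\to s}D_s]$, and the \emph{bubble} is $B_t\coloneqq Q_t-V_t$. By \eqref{eq:SDF}, $Q_t=\E_t[m_{t\to t+1}\Pi_{t+1}]$. Iterating this identity gives
\begin{equation}
B_t=\lim_{T\to\infty}\E_t[m_{t\to T}Q_T]\in[0,Q_t]. \label{eq:B}
\end{equation}
Each history has at most two successors, so the limit commutes with the one-period expectation:
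\begin{equation}
B_t=\E_t[m_{t\to t+1}B_{t+1}]. \label{eq:Brec}
\end{equation}

\begin{thm}[Bubble criterion]\label{thm:criterion}
Let Assumptions \ref{asmp:states} and \ref{asmp:utility} hold, and suppose that $D_t/Q_t$ stays constant from the first date in state $b$ onward. Then $B_t=0$ in state $b$. At any date in state $u$, we have $B_t>0$ if and only if
\begin{equation}
\sum_{s=1}^\infty\frac{D_s^u}{Q_s^u}<\infty
\quad\text{and}\quad
\sum_{s=1}^\infty\left(\frac{\Pi_s^b}{\Pi_s^u}\right)^{1-\gamma}<\infty. \label{eq:sums}
\end{equation}
\end{thm}

\begin{proof}
In state $b$ there is no risk, so \eqref{eq:SDF} gives $m_{t\to T}Q_T=Q_t(1+D_t/Q_t)^{t-T}\to0$. Thus $B_t=0$.

Now let $z_t=u$, and let $q_T$ be the value of $\pi^{T-t}m_{t\to T}$ on the history that stays in $u$. Since the bubble vanishes in state $b$, \eqref{eq:Brec} and \eqref{eq:B} give
\begin{equation}
B_t=q_TB_T^u\le q_TQ_T^u\le\E_t[m_{t\to T}Q_T]\to B_t. \label{eq:squeeze}
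\end{equation}
Hence $B_t=\lim_Tq_TQ_T^u$. By \eqref{eq:SDF},
\begin{equation*}
\frac{Q_t}{q_TQ_T^u}=\prod_{s=t+1}^T\left(1+\frac{D_s^u}{Q_s^u}\right)
\left(1+\frac{1-\pi}{\pi}\left(\frac{\Pi_s^b}{\Pi_s^u}\right)^{1-\gamma}\right).
\end{equation*}
Because $1+\sum x_s\le\prod(1+x_s)\le\exp\sum x_s$ for $x_s\ge0$, this product is bounded in $T$ exactly when \eqref{eq:sums} holds.
\end{proof}

Theorem \ref{thm:criterion} contains HKT's Theorem 1. In their endowment economy the young receive $e_t$ and buy the single share, so $Q_t=\beta e_t$, and $D_t/e_t$ is assumed constant once state $b$ is reached.

\section{Model of innovation}\label{sec:model}

We now recall HKT's production economy, which builds on \citet[Ch.~3]{GH}. Assumptions \ref{asmp:states} and \ref{asmp:utility} remain in force. The remaining proofs are in Appendix \ref{sec:proofs}.

\subsection{Model}

\paragraph{Agents}

Each generation has a mass $H>0$ of skilled agents and a mass $L>0$ of unskilled agents. Each agent supplies one unit of labor when young. The wages are $w_{Ht}$ and $w_{Lt}$.

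\paragraph{Production}

A competitive firm makes the consumption good from unskilled labor and a knowledge-intensive good $X_t$, whose price is $P_t$. Output is $Y_t=F(A_{Xt}X_t,A_{Lt}L)$, where $F$ is defined for positive inputs by
\begin{equation}
F(X,L)=\left(\alpha X^{1-\rho}+(1-\alpha)L^{1-\rho}\right)^{\frac1{1-\rho}},
\qquad \alpha\in(0,1),\quad\rho>0, \label{eq:CES}
\end{equation}
with $F(X,L)=X^\alpha L^{1-\alpha}$ if $\rho=1$. Another competitive firm assembles $X_t$ from a measure $n_t$ of varieties:
\begin{equation*}
X_t=n_t^{-\frac1{\sigma-1}}\left(\int_0^{n_t}x_t(j)^{\frac{\sigma-1}{\sigma}}\,\mathrm{d}j\right)^{\frac{\sigma}{\sigma-1}},
\qquad\sigma>1.
\end{equation*}
Each variety is made one-for-one from skilled labor by a monopolist, which has one share outstanding and pays out its profit. All shares trade at the same price $Q_t$. The initial old own the $n_0>0$ initial firms.

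\paragraph{R\&D and spillovers}

Instead of working in production, a skilled agent may found $an_t$ firms, where $a>0$, and sell their shares. These firms start producing at $t+1$. Knowledge $n_t$ also affects productivity.

\begin{asmp}\label{asmp:A}
We have $(A_{Xt},A_{Lt})=(A_Xn_t^{\xi_{z_t}},A_Ln_t^{\lambda_{z_t}})$, where $A_X,A_L>0$, the four exponents are nonnegative, and $\xi_b=\lambda_b$.
\end{asmp}

We use the constants
\begin{equation*}
G\coloneqq1+aH,\quad
\kappa\coloneqq(\xi_u-\lambda_u)(\rho-1),\quad
K\coloneqq\frac{\beta\sigma(1-\alpha)}{(\sigma-1)\alpha}\left(\frac{A_XH}{A_LL}\right)^{\rho-1}.
\end{equation*}

\subsection{Equilibrium}

In equilibrium, agents and firms optimize and markets clear. Let $\phi_t\in(0,1]$ be the fraction of skilled agents in production, and let $W_t\coloneqq Hw_{Ht}+Lw_{Lt}$. The demand for each variety has elasticity $\sigma$, so every monopolist charges $\sigma w_{Ht}/(\sigma-1)$ \citep{DS}. By symmetry, $X_t=\phi_tH$, and zero profit in assembly makes $P_t$ equal to this common price. The equilibrium conditions are therefore
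\begin{subequations}\label{eq:eq}
\begin{align}
&\text{Prices:} && P_t=A_{Xt}F_X=\tfrac{\sigma}{\sigma-1}w_{Ht},\quad w_{Lt}=A_{Lt}F_L, \label{eq:prices}\\
&\text{Dividends:} && n_tD_t=\phi_tHw_{Ht}/(\sigma-1), \label{eq:div}\\
&\text{Knowledge:} && n_{t+1}=(G-aH\phi_t)n_t, \label{eq:n}\\
&\text{Stock market:} && n_{t+1}Q_t=\beta W_t, \label{eq:stock}\\
&\text{Occupation:} && an_tQ_t\le w_{Ht},\ \text{with equality if }\phi_t<1, \label{eq:occ}\\
&\text{Goods market:} && (1-\beta)W_t+n_t\Pi_t=Y_t, \label{eq:goods}
\end{align}
\end{subequations}
where the partial derivatives $F_X,F_L$ are evaluated at $(A_{Xt}\phi_tH,A_{Lt}L)$. By \eqref{eq:occ}, every skilled agent earns $w_{Ht}$, so $W_t$ is the income of the young. By \eqref{eq:n}, $n_t\le n_{t+1}\le Gn_t$.

Put $k_t\coloneqq Kn_t^\kappa$ in state $u$ and $k_t\coloneqq K$ in state $b$, and define
\begin{equation*}
\Psi(\phi,k)\coloneqq\frac{aH(\beta+k\phi^\rho)}{G-aH\phi},
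\qquad\phi\in(0,1],\quad k>0.
\end{equation*}
This function is strictly increasing in both arguments.

\begin{prop}[Equilibrium]\label{prop:eq}
Under Assumptions \ref{asmp:states}--\ref{asmp:A}, there is exactly one equilibrium. In it, $\phi_t$ is the largest $\phi\in(0,1]$ with $\Psi(\phi,k_t)\le1$, we have $\Psi(\phi_t,k_t)=1$ whenever $\phi_t<1$, and
\begin{equation}
\frac{D_t}{Q_t}=\frac{aH}{\sigma-1}\,\frac{\phi_t}{\Psi(\phi_t,k_t)}. \label{eq:yield}
\end{equation}
\end{prop}

Here $\Psi$ is the income from research divided by the skilled wage. Agents move into research until this ratio is no longer above one.

\section{Potential output and stock price bubbles}\label{sec:bubble}

We first bound the value of the stock market, and then state the main theorem and its converse.

\subsection{Market value and potential output}

Define \emph{potential output} by $\bar Y_t\coloneqq F(A_{Xt}H,A_{Lt}L)$. Given the productivities, it involves neither prices nor the allocation of labor.

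\begin{prop}[Market value is comparable to potential output]\label{prop:bound}
In equilibrium, at every date and in either state,
\begin{equation}
\frac{\beta(\sigma-1)}{\sigma G}\,\bar Y_t\le n_tQ_t\le n_t\Pi_t\le\bar Y_t. \label{eq:bound}
\end{equation}
\end{prop}

The upper bound is feasibility. The lower bound holds because researchers earn the same income as skilled production workers. The young are thus paid as if all of them worked in production, even when few skilled agents do, and they put the fraction $\beta$ of this pay into stocks.

\subsection{Bubble necessity}

The following is HKT's Theorem 2, with the rate of growth made explicit.

\begin{thm}[Bubble necessity]\label{thm:main}
Let Assumptions \ref{asmp:states}--\ref{asmp:A} hold. Suppose that $\kappa>0$, $\lambda_u>\lambda_b$, $\gamma<1$, and
\begin{equation}
\frac1{aH}<\beta+Kn_0^\kappa. \label{eq:n0}
\end{equation}
Then the unique equilibrium has the following properties.
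\begin{enumerate}
\item\label{item:u} In state $u$, we have $Q_t>V_t$. While state $u$ lasts, the price-dividend ratio grows exponentially: $G^{-\kappa t/\rho}Q_t^u/D_t^u$ has a finite positive limit.
\item\label{item:b} In state $b$, we have $Q_t=V_t$, and $Q_t/D_t$ is constant.
\end{enumerate}
\end{thm}

Condition \eqref{eq:n0} starts innovation. Because $\kappa>0$, knowledge then draws skilled agents out of production, and the dividend yield falls geometrically. By Proposition \ref{prop:bound}, the crash reduces the stock payoff in the same proportion as potential output, up to a bounded factor. That proportion is of order $n_t^{\lambda_b-\lambda_u}$, which also falls geometrically. Both series in \eqref{eq:sums} therefore converge.

\begin{rem}[Comparison with the original proof]\label{rem:compare}
Three parts of HKT's argument are replaced.
\begin{enumerate}
\item To measure the crash, HKT insert the decay rate of $\phi_t$ into output, determine which input dominates, and insert the result into the marginal product to find the order of $Q_t^u$. They then find the order of $Q_t^b$ with and without innovation. Proposition \ref{prop:bound} replaces all of these steps and requires no information about $\phi_t$.
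\item To isolate the surviving history, HKT decompose the discounted price by the date of the crash, construct a summable majorant, and apply dominated convergence (their Proposition 2.3). The line \eqref{eq:squeeze} replaces this argument.
\item HKT construct the equilibria with and without innovation separately (their Proposition 3.1) and carry two price formulas through the proof. Formula \eqref{eq:yield} covers both, so we never need to know whether innovation continues in state $b$.
\end{enumerate}
\end{rem}

\subsection{Exact conditions for a bubble}

Because \eqref{eq:bound} is two-sided, the same proof gives a converse.

\begin{prop}[Parameter values with a bubble]\label{prop:iff}
Under Assumptions \ref{asmp:states}--\ref{asmp:A}, the stock price contains a bubble in state $u$ if and only if $\kappa>0$, condition \eqref{eq:n0} holds, and $(1-\gamma)(\lambda_u-\lambda_b)>0$.
\end{prop}

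Thus there is only one bubbly case besides Theorem \ref{thm:main}, namely $\gamma>1$ and $\lambda_b>\lambda_u$. In that case a sufficiently late transition raises the stock price while ending the bubble.

\section{Concluding remarks}

HKT's theorem follows from the decline of the dividend yield and from the behavior of potential output at the transition. The link between potential output and the stock market, Proposition \ref{prop:bound}, uses neither the functional form \eqref{eq:CES} nor the process for productivity. It applies unchanged to any neoclassical production function with constant returns. We have not considered HKT's extensions to infinitely lived agents and to a non-unit elasticity of intertemporal substitution.

\appendix

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition \ref{prop:eq}}

Given $(n_t,z_t)$, each $\phi_t\in(0,1]$ determines positive values of all the other variables through \eqref{eq:prices}--\eqref{eq:stock}. Since $(F_L/F_X)(X,L)=\frac{1-\alpha}{\alpha}(X/L)^\rho$, \eqref{eq:prices} gives $\beta Lw_{Lt}/(Hw_{Ht})=k_t\phi_t^\rho$. Hence, by \eqref{eq:n} and \eqref{eq:stock},
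\begin{equation*}
\frac{an_tQ_t}{w_{Ht}}=\frac{aH}{G-aH\phi_t}\,\frac{\beta W_t}{Hw_{Ht}}=\Psi(\phi_t,k_t).
\end{equation*}
Together with \eqref{eq:div}, this gives \eqref{eq:yield}. The function $\Psi(\cdot,k_t)$ is continuous and strictly increasing, and it tends to $\beta aH/G<1$ as $\phi\downarrow0$. So \eqref{eq:occ} has exactly one solution, the one stated. The remaining condition \eqref{eq:goods} follows from the others and Euler's theorem:
\begin{align*}
(1-\beta)W_t+n_t\Pi_t&=W_t-(n_{t+1}-n_t)Q_t+n_tD_t\\
&=W_t-(1-\phi_t)Hw_{Ht}+n_tD_t=Lw_{Lt}+P_t\phi_tH=Y_t.
\end{align*}
Induction on $t$ completes the proof. \qed

\subsection{Proof of Proposition \ref{prop:bound}}

By \eqref{eq:goods} and $\phi_t\le1$, we have $n_t\Pi_t\le Y_t\le\bar Y_t$. Under constant returns, the maximal profit of the consumption-good firm is zero, so the input bundle $(H,L)$ cannot earn a positive profit. Using \eqref{eq:prices}, \eqref{eq:stock}, and $n_{t+1}\le Gn_t$, we get
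\begin{equation*}
\bar Y_t\le P_tH+w_{Lt}L\le\frac{\sigma}{\sigma-1}W_t\le\frac{\sigma G}{\beta(\sigma-1)}\,n_tQ_t,
\end{equation*}
which is the lower bound. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{app:main}

In state $b$ we have $k_t=K$, so $D_t/Q_t$ is constant by Proposition \ref{prop:eq}. Theorem \ref{thm:criterion} therefore applies. It proves \ref{item:b} and reduces the first claim in \ref{item:u} to \eqref{eq:sums}.

\paragraph{Dividend yield}
Follow the history that stays in $u$. Condition \eqref{eq:n0} says that $\Psi(1,k_0)>1$, so $\phi_0<1$. Since $k_t\ge k_0$, Proposition \ref{prop:eq} gives $\phi_t\le\phi_0$. Thus $n_{t+1}/n_t\ge G-aH\phi_0>1$, and
\begin{equation}
\sum_{t=1}^\infty n_t^{-\epsilon}<\infty\iff\epsilon>0. \label{eq:geom}
\end{equation}
Moreover, $\Psi(\phi_t,k_t)=1$. With $M\coloneqq G/(aH)-\beta>0$, this equation and \eqref{eq:yield} read
\begin{equation}
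Kn_t^\kappa\phi_t^\rho=M-\phi_t,\qquad\frac{D_t^u}{Q_t^u}=\frac{aH}{\sigma-1}\phi_t. \label{eq:phi}
\end{equation}
Hence $\phi_t\le(M/K)^{1/\rho}n_t^{-\kappa/\rho}$, so $\sum\phi_t<\infty$ and the first series in \eqref{eq:sums} converges.

\paragraph{Size of the crash}
Knowledge $n_t$ is fixed at $t-1$, so it is the same in both date-$t$ states. We have $\bar Y_t^b=n_t^{\lambda_b}F(A_XH,A_LL)$ and, since $\kappa>0$ forces $\rho\ne1$,
\begin{equation*}
\bar Y_t^u=n_t^{\lambda_u}\left[\alpha(A_XH)^{1-\rho}n_t^{-\kappa}+(1-\alpha)(A_LL)^{1-\rho}\right]^{\frac1{1-\rho}}.
\end{equation*}
The bracket lies between two positive constants because $0<n_t^{-\kappa}\le n_0^{-\kappa}$. Write $\asymp$ when the ratio of two sequences lies between two positive constants. By Proposition \ref{prop:bound},
\begin{equation}
\Pi_t^b/\Pi_t^u\asymp\bar Y_t^b/\bar Y_t^u\asymp n_t^{\lambda_b-\lambda_u}. \label{eq:crash}
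\end{equation}
The second series in \eqref{eq:sums} now converges by \eqref{eq:geom} with $\epsilon=(1-\gamma)(\lambda_u-\lambda_b)$. Thus $Q_t>V_t$ in state $u$.

\paragraph{Rate of growth}
By \eqref{eq:n}, $n_t/G^t=n_0\prod_{s<t}(1-aH\phi_s/G)$. The factors lie in $(0,1)$ and $\sum\phi_s<\infty$, so the product has a positive limit. By \eqref{eq:phi}, $n_t^{\kappa/\rho}\phi_t\to(M/K)^{1/\rho}$. Hence $G^{\kappa t/\rho}\phi_t$ has a finite positive limit, and by \eqref{eq:phi} so does $G^{-\kappa t/\rho}Q_t^u/D_t^u$. \qed

\subsection{Proof of Proposition \ref{prop:iff}}

The dividend yield is constant in state $b$ for all parameter values, so Theorem \ref{thm:criterion} applies. Suppose first that $\kappa>0$ and \eqref{eq:n0} holds. The argument of \S\ref{app:main} up to \eqref{eq:crash} uses no other restriction. Thus the first series in \eqref{eq:sums} converges, and by \eqref{eq:geom} and \eqref{eq:crash} the second converges exactly when $(1-\gamma)(\lambda_u-\lambda_b)>0$.

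Otherwise, follow the history that stays in $u$. If $\kappa\le0$, then $k_t\le k_0$, so $\phi_t\ge\phi_0$. If \eqref{eq:n0} fails, then $\phi_t=1$ and $n_t=n_0$ for all $t$ by induction. In both cases, \eqref{eq:yield} and $\Psi(\phi_t,k_t)\le1$ give $D_t^u/Q_t^u\ge aH\phi_0/(\sigma-1)>0$, so the first series diverges. \qed

\end{document}
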